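\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\numberwithin{equation}{section}
\newcommand{\Nb}{\mathbb N}
\newcommand{\Qb}{\mathbb Q}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Cb}{\mathbb C}
\newcommand{\I}{\mathcal I}
\newcommand{\Hom}{{\rm hom}}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}

\begin{document}

\title{\bf Periodic microstructures generate all effective energies of nonconvex thin films and composites}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We characterize the stored energies that can be produced by mixing finitely many hyperelastic materials in given proportions, in a thin film or in a bulk body. The materials have $p$-growth and satisfy no convexity condition, and the geometry is arbitrary. A density is a $\Gamma$-limit of such mixtures if and only if, at almost every point, it is a limit of periodically homogenized densities with the same proportions. This establishes the locality of the $G$-closure in the nonconvex case. For films, the relevant periodic mixtures are those whose period is a fixed multiple of the thickness. An example shows that they cannot be replaced by microstructures much finer or much coarser than the thickness. The main step is to prove that the multi-cell homogenization formula is continuous under $\Gamma$-convergence.\\

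\noindent{\bf Keywords:} $G$-closure, thin films, dimension reduction, nonconvex homogenization, $\Gamma$-convergence, optimal design.\\

\noindent{\bf MSC 2020:} 49J45, 74Q05, 74Q15, 74K35, 74B20, 74P05.
\end{abstract}

\section{Introduction and main results}

\noindent This paper is about the set of all elastic laws that a heterogeneous thin film can acquire as its thickness tends to zero. We prove that periodic microstructures on the scale of the thickness generate all of them. The same argument solves the corresponding problem for bulk composites.

Let $\omega\subset\Rb^2$ be open and bounded, let $I:=(0,1)$, and consider a film occupying $\omega\times(0,h)$. We dilate the transverse variable and write $x=(x_\alpha,x_3)\in\omega\times I$ and $D_hu:=(D_\alpha u\,|\,h^{-1}D_3u)$. The elastic energy per unit thickness stored above an open set $A\subset\omega$ is then
\begin{equation}\label{energy}
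\I_{W,h}(u;A):=\int_{A\times I}W(x;D_hu(x))\,dx
\end{equation}
for $u\in W^{1,p}(A\times I;\Rb^3)$, and we set it equal to $+\infty$ elsewhere in $L^p(A\times I;\Rb^3)$. The constants $1<p<\infty$ and $\beta>0$ are fixed. By an \emph{integrand} we mean a function $W$ such that
\begin{itemize}
\item[$(H_1)$] $W(x;F)$ is measurable in $x$ and continuous in $F$;
\item[$(H_2)$] $\max\{0,\frac1\beta|F|^p-\beta\}\le W(x;F)\le\beta(1+|F|^p)$ for a.e.\ $x$ and all $F$.
\end{itemize}

We treat two settings together. In the \emph{film case} just described we put $n=2$ and $m=3$. In the \emph{bulk case}, $n,m\ge1$ are arbitrary, $\omega\subset\Rb^n$, $u$ takes values in $\Rb^m$, the variable $x_3$ and the factor $I$ are erased, and $D_hu:=Du$. There $h$ has no effect on the energy and only serves as a small length. Apart from Theorem \ref{scale} and its proof, everything below holds in both cases. Cubes are open with sides parallel to the axes, $Y:=(0,1)^n$, and $|\cdot|$ also denotes Lebesgue measure.

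\begin{defi}\label{conv}{\rm
Let $\mathcal Q$ be the set of quasiconvex functions on $\Rb^{m\times n}$ that satisfy $(H_2)$. An \emph{effective density} is a Carath\'eodory function $f$ on $\omega\times\Rb^{m\times n}$ with $f(x_\alpha;\cdot)\in\mathcal Q$ for a.e.\ $x_\alpha$. Given $h_k\to0$, we write $(W_k,h_k)\to f$ on $\omega$ if, for every open $A\subset\omega$, the functionals $\I_{W_k,h_k}(\cdot\,;A)$ $\Gamma$-converge in $L^p(A\times I;\Rb^m)$ to the functional equal to $\int_Af(x_\alpha;D_\alpha u)\,dx_\alpha$ on $W^{1,p}(A;\Rb^m)$ and to $+\infty$ elsewhere.}
\end{defi}

For a cube $Q$ and $\xi\in\Rb^{m\times n}$ define the cell energy
\begin{equation}\label{cell}
M_{W,h}(\xi;Q):=\inf\Big\{\frac1{|Q|}\,\I_{W,h}(\xi x_\alpha+\varphi;Q):\ \varphi=0\text{ on }\partial Q\times I\Big\}.
\end{equation}
If $W$ is $T$-periodic in each in-plane variable, for some $T>0$, we set
\begin{equation}\label{whom}
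W^h_\Hom(\xi):=\inf_{L\in\Nb}M_{W,h}(\xi;LTY),\qquad W_\Hom:=W^1_\Hom .
\end{equation}
In the bulk case this is the multi-cell formula of Braides \cite{Br} and M\"uller \cite{Mu}. In the film case $W_\Hom$ is the limit density of a film whose microstructure has period $T$ times its thickness. An effective density $f$ is itself a bulk integrand, and $M_f$ and $f_\Hom$ will denote the bulk quantities.

The membrane limit of a homogeneous film is due to Le Dret and Raoult \cite{LDR}. Braides, Fonseca and Francfort \cite{BFF} showed that every sequence of heterogeneous films has a subsequence converging to some effective density, and they identified it for layered and for periodic films. Babadjian and Francfort \cite{BaFr} allowed a general macroscopic heterogeneity. Babadjian and Ba\'{\i}a \cite{BaBa} combined it with oscillations on the scale of the thickness and obtained \eqref{whom} at each point. Other arrangements of scales appear in Shu \cite{Shu} and in \cite{BaBa2}. Each of these results concerns one prescribed kind of microstructure. In optimal design the microstructure is the unknown, and one needs to know which densities can occur at all.

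For bulk composites this is the $G$-closure problem. Its basic structural theorem is \emph{locality}: every effective law is, point by point, a limit of periodic ones. For linear equations this goes back to Tartar, Lurie and Cherkaev, and Dal Maso and Kohn (see Allaire \cite{Al}). Raitums \cite{Ra} and Babadjian and Barchiesi \cite{BaBar} extended it to convex energies. Bukal and Vel\v ci\'c \cite{BV} proved a version for plates with quadratic limit energies. Without convexity, \cite{BaBar} gives a weaker statement, in which periodic mixtures are replaced by arbitrary sequences of mixtures with a homogeneous limit. To our knowledge the nonconvex case has remained open, both in bulk and for membranes. It is the case relevant to finite elasticity, since convexity is incompatible with frame indifference and a realistic response.

Fix $N$ integrands $W^{(1)},\dots,W^{(N)}$ that do not depend on $x$, the \emph{phases}. A \emph{mixture} is a measurable function $\chi=(\chi^{(1)},\dots,\chi^{(N)})$ of $x$ with values in the canonical basis of $\Rb^N$. Its integrand is $W_\chi:=\sum_i\chi^{(i)}W^{(i)}$. Let $\Theta$ be the convex hull of that basis. For $\theta\in\Theta$ put
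$$P_\theta:=\{(W_\chi)_\Hom:\ \chi\text{ is $T$-periodic in $x_\alpha$ for some $T>0$, with mean value }\theta\},$$
and let $G_\theta$ be the closure of $P_\theta$ under locally uniform convergence. Our main result is the following.

\begin{thm}\label{main}
Let $h_k\to0$, let $\theta:\omega\to\Theta$ be measurable, and let $f$ be an effective density. The following are equivalent.
\begin{itemize}
\item[(i)] There are mixtures $\chi_k$ such that $\int_I\chi_k\,dx_3\overset{*}{\rightharpoonup}\theta$ in $L^\infty(\omega;\Rb^N)$ and $(W_{\chi_k},h_k)\to f$ on $\omega$.
\item[(ii)] $f(x_\alpha;\cdot)\in G_{\theta(x_\alpha)}$ for a.e.\ $x_\alpha\in\omega$.
\end{itemize}
The equivalence also holds if all mixtures, in (i) and in the definition of $P_\theta$, are required to be independent of $x_3$.
\end{thm}

The difficulty lies in the infimum over $L$ in \eqref{whom}. To prove (ii), one cuts a small sample out of the $k$-th mixture and repeats it periodically. $\Gamma$-convergence controls the energy of any fixed number of copies. For convex energies one copy is enough. In general the periodic structure can lower its energy by buckling over many cells \cite{Mu}, and the number of cells involved might diverge with $k$. The next theorem shows that no energy is lost in this way.

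\begin{thm}\label{cont}
Let $V_k$ be $1$-periodic integrands, let $t_k\to0$, and assume that $(V_k,t_k)\to g$ on $Y$. Extend $g$ periodically. Then
$$(V_k)^{t_k}_\Hom\longrightarrow g_\Hom\qquad\text{locally uniformly on }\Rb^{m\times n}.$$
In particular, the limit is $g$ when $g$ does not depend on $x_\alpha$.
\end{thm}

In the bulk case this says that homogenization is continuous with respect to $\Gamma$-convergence. Earlier closure theorems (see Braides, Dal Maso and Le Bris \cite{BDL} and the references there) compare integrands that are close in a strong sense. As an application, take a stationary ergodic nonconvex medium, as in Messaoudi and Michaille \cite{MM}. Then the homogenized densities of its periodized samples converge almost surely to the effective density. For linear equations this is a theorem of Bourgeat and Piatnitski \cite{BP}.

One may ask whether, for films, Theorem \ref{main} really needs structure on the scale of the thickness. We say that mixtures $\chi_k$, extended by zero, \emph{avoid the thickness scale} if
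\begin{equation}\label{avoid}
\lim_{k\to\infty}\int_\omega\Big|\int_{\Rb^2\times I}\chi_k(x_\alpha+h_ky_\alpha,y_3)\otimes D_\alpha\psi(y)\,dy\Big|\,dx_\alpha=0
\end{equation}
for all $\psi\in C_c^\infty(\Rb^2\times I)$. That is, seen at scale $h_k$, the local proportions of the phases vary only across the film. Oscillations at any number of much finer and much coarser scales are allowed. For instance, \eqref{avoid} holds for $\chi(x_\alpha/\varepsilon_k,x_3)$ with $\chi$ periodic if $\varepsilon_k/h_k$ tends to $0$ or to $\infty$.

\begin{thm}\label{scale}
In the film case with $p=2$, there are three phases and a $1$-periodic mixture $\chi^*$ such that $(W_{\chi^*})_\Hom$ is not the limit of any sequence of mixtures of these phases that avoids the thickness scale, whatever their proportions.
\end{thm}

Thus the regime studied in \cite{BaBa} is both sufficient and necessary for the description of general films. Theorem \ref{main} also yields the relaxation of design problems. Let $\omega$ be Lipschitz and $b\in L^{p'}(\omega;\Rb^m)$. Reading $u$ as a displacement, set
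\begin{align*}
E_h(\chi)&:=\inf\Big\{\I_{W_\chi,h}(u;\omega)-\int_{\omega\times I}b\cdot u\,dx:\ u=0\text{ on }\partial\omega\times I\Big\},\\
E(f)&:=\min\Big\{\int_\omega\big(f(x_\alpha;D_\alpha u)-b\cdot u\big)\,dx_\alpha:\ u\in W_0^{1,p}(\omega;\Rb^m)\Big\}.
\end{align*}

\begin{coro}\label{design}
For every continuous $\Phi:\Rb\times\Rb^N\to\Rb$,
$$\lim_{h\to0}\ \inf_\chi\ \Phi\Big(E_h(\chi),\int_{\omega\times I}\chi\,dx\Big)=\min_{(\theta,f)}\ \Phi\Big(E(f),\int_\omega\theta\,dx_\alpha\Big),$$
where the minimum is over the pairs satisfying the pointwise constraint (ii).
\end{coro}

\begin{rmk}{\rm
As in \cite{BaBa,BaBar,BFF}, hypothesis $(H_2)$ excludes energies that blow up when $\det F\to0^+$. As in the linear theory, locality reduces the $G$-closure problem to periodic cell problems, and does not give a closed formula for $G_\theta$.}
\end{rmk}

The proofs rest on Proposition \ref{crit}. It says that a $\Gamma$-limit can be read from the cell energies in a window of scales, however fast that window shrinks to zero. The analogous statement for cubes of fixed size goes back to Dal Maso and Modica \cite{DMM}. The new point is the lower bound. We show that every competitor is almost piecewise affine at some scale of the window, and at that scale we exchange the true energy for the effective one. Selecting a flat scale by orthogonality is a classical device (see Dorronsoro \cite{Do}, and the multiscale Poincar\'e inequality in \cite{AKM}). Equi-integrability is used much as in reiterated homogenization \cite{FZ,BaBa2}.

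The paper is organized as follows. Section 2 collects the results that we quote and some properties of the cell energies. Section 3 contains the proofs of Theorems \ref{main} and \ref{cont} and of Corollary \ref{design}. Theorem \ref{scale} is proved in Section 4. The selection of the flat scale is carried out in the Appendix.

\section{Preliminary results}

\noindent The functions in $\mathcal Q$ are separately convex, hence locally Lipschitz with uniform constants. Therefore $\mathcal Q$ is compact under locally uniform convergence. This convergence is induced by the metric
$${\rm d}(f,g):=\sum_{l\ge1}2^{-l}\frac{|f(\xi_l)-g(\xi_l)|}{1+|\xi_l|^p},$$
where $\{\xi_l\}$ enumerates $\Qb^{m\times n}$. We use the following known facts.

\begin{thm}\label{known}
Let $W_k$ be integrands and let $h_k\to0$.
\begin{itemize}
\item[(a)] Along a subsequence, $(W_k,h_k)$ converges on $\omega$ to an effective density.
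\item[(b)] Let $(W_k,h_k)\to f$, let $A\subset\omega$ be Lipschitz, and let $u\in W^{1,p}(A;\Rb^m)$. Then $u$ has a recovery sequence equal to $u$ on $\partial A\times I$. Hence the infima of lateral Dirichlet problems converge. In particular $M_{W_k,h_k}(\xi;Q)\to M_f(\xi;Q)$ for every cube $Q\subset\omega$ and every $\xi$.
\item[(c)] In the situation of (b), along a subsequence, $u$ has a recovery sequence $\{u_k\}$ such that $\{|D_{h_k}u_k|^p\}$ is equi-integrable on $A\times I$.
\item[(d)] If $f$ is an effective density, then $u\mapsto\int_Af(x_\alpha;D_\alpha u)\,dx_\alpha$ is sequentially weakly lower semicontinuous on $W^{1,p}(A;\Rb^m)$.
\end{itemize}
\end{thm}

For films, (a) and (b) are Theorem 2.5 and Lemma 2.6 of \cite{BFF}. For the bulk case see \cite[Chapters 11 and 12]{BD}. Statement (d), and the quasiconvexity of the limit in (a), follow from Acerbi and Fusco \cite{AF}. Statement (c) follows from the decomposition lemmas \cite[Theorem 1.1]{BoFo} and \cite[Lemma 1.2]{FMP}. These modify a subsequence on sets of vanishing measure so that the $p$-th powers of the scaled gradients become equi-integrable, and by $(H_2)$ this does not raise the limit of the energies.

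By (a), to prove that $(W_k,h_k)\to f$ it suffices to show that every subsequential limit $g$ satisfies
\begin{equation}\label{ident}
\int_Ag(x_\alpha;\xi)\,dx_\alpha=\int_Af(x_\alpha;\xi)\,dx_\alpha\quad\text{for all cubes $A\subset\omega$ and all $\xi\in\Qb^{m\times n}$}.
\end{equation}
Note also that $M_f(\xi;Q)=f(\xi)$ when $f\in\mathcal Q$, by quasiconvexity.

A change of variables gives, for $a\in\Rb^n$ and $\lambda>0$,
\begin{equation}\label{scaling}
M_{\widetilde W,h/\lambda}(\xi;Q)=M_{W,h}(\xi;a+\lambda Q),\qquad\widetilde W(x;F):=W(a+\lambda x_\alpha,x_3;F).
\end{equation}
If $Q_1,\dots,Q_l$ are disjoint cubes in $Q$, extending test functions by zero gives
\begin{equation}\label{subadd}
|Q|M_{W,h}(\xi;Q)\le\sum_i|Q_i|M_{W,h}(\xi;Q_i)+\beta(1+|\xi|^p)\Big|Q\setminus\bigcup_iQ_i\Big|.
\end{equation}

\begin{lemma}\label{per}
If $W$ is $T$-periodic, then $M_{W,h}(\xi;a+LY)\to W_\Hom^h(\xi)$ as the real number $L$ tends to $\infty$, uniformly in $a\in\Rb^n$.
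\end{lemma}

\begin{proof}
Fix $l\in\Nb$. Up to a fraction $O(lT/L)$ of its volume, the cube $a+LY$ is filled by disjoint translates of $lTY$ by vectors of $T\Zb^n$. By \eqref{subadd}, the upper limit is at most $M_{W,h}(\xi;lTY)$, and $l$ is arbitrary. Conversely, $a+LY$ lies in a translate $Q$ of $l'TY$ by a vector of $T\Zb^n$, with $l'\in\Nb$ and $l'T\le L+2T$. Since $M_{W,h}(\xi;Q)\ge W^h_\Hom(\xi)$, inequality \eqref{subadd} gives the lower bound.
\end{proof}

\begin{lemma}\label{pert}
Let $(W_k,h_k)\to f$ on $\omega$. Let $V_k$ be integrands such that, for every $R>0$,
$$\int_{\omega\times I}\sup_{|F|\le R}|W_k(x;F)-V_k(x;F)|\,dx\to0 .$$
Then $(V_k,h_k)\to f$ on $\omega$.
\end{lemma}

\begin{proof}
Let $g$ be a subsequential limit of $(V_k,h_k)$, let $A$ be a cube, and let $\{u_k\}$ be given by Theorem \ref{known}(c) for $W_k$ and $u=\xi x_\alpha$. On $\{|D_{h_k}u_k|>R\}$ both energies are uniformly small for large $R$, by $(H_2)$ and equi-integrability. On the complement their difference tends to zero. Hence $\int_Ag(\cdot\,;\xi)\le\int_Af(\cdot\,;\xi)$. Exchanging $W_k$ and $V_k$ gives \eqref{ident}.
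\end{proof}

\begin{lemma}\label{leb}
Let $f$ be an effective density. For a.e.\ $x^0\in\omega$ the following holds. If $\rho_i\to0$ and $|a_i-x^0|=O(\rho_i)$, then $M_f(\xi;a_i+\rho_iY)\to f(x^0;\xi)$ for all $\xi$.
\end{lemma}

\begin{proof}
Let $x^0$ be a Lebesgue point of $f(\cdot\,;\xi)$ for every rational $\xi$, with $f(x^0;\cdot)\in\mathcal Q$. By the uniform Lipschitz bounds,
$$\int_Y\sup_{|\xi|\le R}|f(a_i+\rho_iy;\xi)-f(x^0;\xi)|\,dy\to0\qquad\text{for every }R.$$
The constant bulk sequence $f(x^0;\cdot)$ converges to itself by Theorem \ref{known}(d). We conclude by the bulk case of Lemma \ref{pert}, Theorem \ref{known}(b) and \eqref{scaling}.
\end{proof}

\begin{rmk}\label{inQ}{\rm
Let $W$ be periodic, and let $g$ be a subsequential limit of the films $(W(x_\alpha/h,x_3;\cdot),h)$ as $h\to0$. By \eqref{scaling}, Lemma \ref{per} and Theorem \ref{known}(b), $M_g(\xi;Q)=W_\Hom(\xi)$ for every cube $Q$. Lemma \ref{leb} gives $g=W_\Hom$. This is the known periodic homogenization theorem \cite{Br,Mu,BFF}, and it shows that $W_\Hom\in\mathcal Q$. By \eqref{scaling}, $W^h_\Hom$ is the function $\widetilde W_\Hom$ associated with $\widetilde W=W(hx_\alpha,x_3;\cdot)$, so it also belongs to $\mathcal Q$.}
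\end{rmk}

\section{Proof of Theorems \ref{main} and \ref{cont}}

\noindent Let $\mathcal D(r)$ be the grid of cubes $r(z+Y)$, $z\in\Zb^n$. We begin with the criterion announced in the introduction. We abbreviate $\I_k:=\I_{W_k,h_k}$ and $M_k:=M_{W_k,h_k}$.

\begin{proposition}\label{crit}
Let $W_k$ be integrands and let $f$ be an effective density on $\omega$. Let $r_k\to0$ and $h_k/r_k\to0$. Assume that for every integer $j\ge0$ and every $\xi\in\Qb^{m\times n}$,
\begin{equation}\label{window}
\Delta_k(j,\xi):=\sum_{Q\in\mathcal D(2^{-j}r_k),\ Q\subset\omega}\ \int_Q|M_k(\xi;Q)-f(x_\alpha;\xi)|\,dx_\alpha\longrightarrow0
\end{equation}
as $k\to\infty$. Then $(W_k,h_k)\to f$ on $\omega$.
\end{proposition}

To prove it, we pass to a subsequence with $(W_k,h_k)\to g$, and we fix a cube $A\subset\omega$ and a rational matrix $\xi$. Let $A_k$ be the union of the cubes of $\mathcal D(r_k)$ contained in $A$, so that $|A\setminus A_k|\to0$. The next two lemmas give \eqref{ident}.

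\begin{lemma}\label{upper}
$\int_Ag(x_\alpha;\xi)\,dx_\alpha\le\int_Af(x_\alpha;\xi)\,dx_\alpha$.
\end{lemma}

\begin{proof}
On each cube $Q\in\mathcal D(r_k)$ in $A$, choose a test function that attains $M_k(\xi;Q)$ up to $1/k$. Together these define a function $\varphi_k$, which we extend by zero to $A\times I$. By $(H_2)$, $D_\alpha\varphi_k$ is bounded in $L^p$. Poincar\'e's inequality on the horizontal sections of each $Q\times I$ gives $\|\varphi_k\|_{L^p}\le Cr_k\to0$. By \eqref{window} with $j=0$, we have $\I_k(\xi x_\alpha+\varphi_k;A)\to\int_Af(\cdot\,;\xi)$. The claim follows from the $\Gamma$-liminf inequality.
\end{proof}

\begin{lemma}\label{lower}
$\int_Ag(x_\alpha;\xi)\,dx_\alpha\ge\int_Af(x_\alpha;\xi)\,dx_\alpha$.
\end{lemma}

\begin{proof}
By Theorem \ref{known}(c), along a subsequence there are $u_k\to\xi x_\alpha$ in $L^p(A\times I;\Rb^m)$ such that $\{|D_{h_k}u_k|^p\}$ is equi-integrable and $\I_k(u_k;A)\to\int_Ag(\cdot\,;\xi)$. Set $v_k:=\int_Iu_k\,dx_3$. Then $\{|D_\alpha v_k|^p\}$ is equi-integrable on $A$, and $\|u_k-v_k\|_{L^p}\le Ch_k$.

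Fix $\tau,\eta\in(0,1/2)$. Below, $C$ does not depend on $k$, $\tau$ or $\eta$.

\smallskip
\noindent{\it Step 1: choice of the scale.} Lemma \ref{flat} of the Appendix provides an integer $J$ and a finite set $\Xi\subset\Qb^{m\times n}$, both independent of $k$. It also provides scales $\rho_k=2^{-j_k}r_k$ with $0\le j_k\le J$, and functions $\ell_k$ on $A_k$. Let $\mathcal C_k$ be the family of cubes of $\mathcal D(\rho_k)$ that subdivide $A_k$. On each $Q\in\mathcal C_k$, the function $\ell_k$ is affine with gradient $\xi_Q\in\Xi$. Since $h_k/\rho_k\le2^Jh_k/r_k\to0$, estimate \eqref{flat1} gives, for large $k$,
\begin{equation}\label{close}
\|v_k-\ell_k\|_{L^p(A_k)}+\|u_k-\ell_k\|_{L^p(A_k\times I)}\le C\eta\rho_k .
\end{equation}

On each $Q\in\mathcal C_k$ put $\zeta_k:=\min\{1,\dist(\cdot,\partial Q)/(\tau\rho_k)\}$, and put $\zeta_k:=0$ elsewhere. The set $B_k:=A_k\cap\{\zeta_k<1\}$ has measure at most $2n\tau|A|$. By equi-integrability and \eqref{flat2}, there is a function $e(\tau)$, independent of $k$ and $\eta$, which tends to $0$ as $\tau\to0$ and satisfies
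\begin{equation}\label{layer}
\int_{B_k\times I}\big(1+|D_{h_k}u_k|^p+|D_\alpha v_k|^p\big)\,dx+\sum_{Q\in\mathcal C_k}|B_k\cap Q|\,|\xi_Q|^p\le e(\tau).
\end{equation}

\smallskip
\noindent{\it Step 2: from the film to the cell problems.} On $Q\times I$, with $Q\in\mathcal C_k$, the function $\varphi:=\zeta_k(u_k-\ell_k)$ is admissible for $M_k(\xi_Q;Q)$. Moreover
$$D_{h_k}(\xi_Qx_\alpha+\varphi)=\zeta_kD_{h_k}u_k+\big((1-\zeta_k)\xi_Q+(u_k-\ell_k)\otimes D_\alpha\zeta_k\ \big|\ 0\big).$$
This equals $D_{h_k}u_k$ a.e.\ outside $B_k\times I$. Using $(H_2)$, \eqref{close} and \eqref{layer}, we get
\begin{equation}\label{s2}
\sum_{Q\in\mathcal C_k}|Q|M_k(\xi_Q;Q)\le\I_k(u_k;A)+Ce(\tau)+C(\eta/\tau)^p .
\end{equation}

\smallskip
\noindent{\it Step 3: from the cell problems to the effective energy.} Only finitely many scales and matrices occur, so \eqref{window} gives
\begin{equation}\label{s3}
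\Big|\sum_{Q\in\mathcal C_k}\int_Q\big(M_k(\xi_Q;Q)-f(x_\alpha;\xi_Q)\big)dx_\alpha\Big|\le\sum_{j=0}^J\sum_{\xi'\in\Xi}\Delta_k(j,\xi')\longrightarrow0 .
\end{equation}
Define $w_k:=v_k+\zeta_k(\ell_k-v_k)\in W^{1,p}(A;\Rb^m)$. Then $D_\alpha w_k=\xi_Q$ a.e.\ on $Q\setminus B_k$, and $w_k=v_k$ outside $A_k$. On $B_k$ we estimate as in Step 2, and on $A\setminus A_k$ we use equi-integrability. This gives
\begin{equation}\label{s4}
\int_Af(x_\alpha;D_\alpha w_k)\,dx_\alpha\le\sum_{Q\in\mathcal C_k}\int_Qf(x_\alpha;\xi_Q)\,dx_\alpha+Ce(\tau)+C(\eta/\tau)^p+o(1).
\end{equation}
By \eqref{close}, $w_k\to\xi x_\alpha$ in $L^p$. By \eqref{s4} and $(H_2)$, the sequence $\{w_k\}$ is bounded in $W^{1,p}$. Theorem \ref{known}(d) and \eqref{s2}--\eqref{s4} therefore yield
$$\int_Af(x_\alpha;\xi)\,dx_\alpha\le\int_Ag(x_\alpha;\xi)\,dx_\alpha+Ce(\tau)+C(\eta/\tau)^p .$$
Let $\eta\to0$ and then $\tau\to0$.
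\end{proof}

This proves Proposition \ref{crit}. We apply it first to long periodic repetitions of a sample.

\begin{proof}[Proof of Theorem \ref{cont}]
Let $L\in\Nb$. Any subsequential limit of $(V_k,t_k)$ on $LY$ agrees with $g$ on each open unit cell, hence almost everywhere. So $(V_k,t_k)\to g$ on $LY$, and
$$\lim_{k\to\infty}M_{V_k,t_k}(\xi;LY)=M_g(\xi;LY).$$
By Lemma \ref{per}, the right-hand side tends to $g_\Hom(\xi)$ as $L\to\infty$. Choose integers $i_k\to\infty$ so slowly that, for all large $k$,
$$|M_{V_k,t_k}(\xi_l;2^iY)-M_g(\xi_l;2^iY)|\le1/i_k\qquad\text{for }0\le i\le i_k,\ 1\le l\le i_k.$$
Then, for every fixed $j\ge0$ and every rational $\xi$,
\begin{equation}\label{slow}
M_{V_k,t_k}(\xi;2^{i_k-j}Y)\longrightarrow g_\Hom(\xi).
\end{equation}

Now fix $\xi^0\in\Rb^{m\times n}$. By Lemma \ref{per} there are integers $L_k\ge k2^{i_k}$ with
\begin{equation}\label{fast}
|M_{V_k,t_k}(\xi^0;L_kY)-(V_k)^{t_k}_\Hom(\xi^0)|\le1/k .
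\end{equation}
No upper bound on $L_k$ is needed. Set
$$W_k(x;F):=V_k(L_kx_\alpha,x_3;F),\qquad h_k:=t_k/L_k,\qquad r_k:=2^{i_k}/L_k .$$
Then $r_k\to0$ and $h_k/r_k\to0$. If $j\le i_k$ and $Q\in\mathcal D(2^{-j}r_k)$, then $L_kQ$ is an integer translate of $2^{i_k-j}Y$. By \eqref{scaling} and periodicity, $M_k(\xi;Q)$ equals the left-hand side of \eqref{slow}. Hence \eqref{window} holds on $Y$ with $f=g_\Hom$, which belongs to $\mathcal Q$ by Remark \ref{inQ}.

Proposition \ref{crit} gives $(W_k,h_k)\to g_\Hom$ on $Y$. By \eqref{scaling} and Theorem \ref{known}(b),
$$M_{V_k,t_k}(\xi^0;L_kY)=M_k(\xi^0;Y)\longrightarrow g_\Hom(\xi^0).$$
Together with \eqref{fast}, this proves pointwise convergence. In $\mathcal Q$, pointwise convergence is locally uniform.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\it (i) implies (ii).} Let $x^0$ be a Lebesgue point of $\theta$ at which Lemma \ref{leb} holds and $f(x^0;\cdot)\in\mathcal Q$. Enumerate the pairs $(\xi,Y')$, where $\xi$ is rational and $Y'$ is a dyadic subcube of $Y$. For each large $i$ we shall choose an index $k(i)$ and set
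$$\tilde\chi_i(y):=\chi_{k(i)}(x^0+y_\alpha/i,y_3)\quad\text{on }Y\times I,\qquad t_i:=i\,h_{k(i)}.$$
By (i), Theorem \ref{known}(b) and \eqref{scaling}, we can take $k(i)$ so large that $t_i\le1/i$ and
$$\Big|\int_{Y\times I}\tilde\chi_i\,dy-\int_Y\theta(x^0+y_\alpha/i)\,dy_\alpha\Big|\le\frac1i,\qquad
\big|M_{W_{\tilde\chi_i},t_i}(\xi;Y')-M_f(\xi;x^0+Y'/i)\big|\le\frac1i,$$
the latter for the first $i$ pairs $(\xi,Y')$. Then the mean value of $\tilde\chi_i$ tends to $\theta(x^0)$. By Lemma \ref{leb}, $M_{W_{\tilde\chi_i},t_i}(\xi;Y')\to f(x^0;\xi)$ for every pair.

Any subsequential limit $g$ of $(W_{\tilde\chi_i},t_i)$ on $Y$ therefore satisfies $M_g(\xi;Y')=f(x^0;\xi)$ for every pair. Lemma \ref{leb}, applied to $g$, shows that $g=f(x^0;\cdot)$ a.e. Thus $(W_{\tilde\chi_i},t_i)\to f(x^0;\cdot)$ on $Y$.

Next we reassign a set of vanishing measure from the phases in excess to those in deficit, so that $\tilde\chi_i$ has mean value exactly $\theta(x^0)$. By Lemma \ref{pert} the limit does not change. Extend $\tilde\chi_i$ periodically. Theorem \ref{cont} gives
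$$(W_{\tilde\chi_i})^{t_i}_\Hom\longrightarrow f(x^0;\cdot)\quad\text{locally uniformly}.$$
By \eqref{scaling}, the left-hand side equals $(W_\chi)_\Hom$ for the $(1/t_i)$-periodic mixture $\chi(y)=\tilde\chi_i(t_iy_\alpha,y_3)$. It therefore belongs to $P_{\theta(x^0)}$, and (ii) follows.

\smallskip
\noindent{\it (ii) implies (i).} Put
$$\delta(x_\alpha,x'_\alpha):=|\theta(x_\alpha)-\theta(x'_\alpha)|+{\rm d}\big(f(x_\alpha;\cdot),f(x'_\alpha;\cdot)\big).$$
For $i\in\Nb$, let $\omega_i$ be the union of the cubes $Q\in\mathcal D(1/i)$ contained in $\omega$. In each such cube choose a point $x_Q$ at which (ii) holds and
$$\int_Q\delta(x_\alpha,x_Q)\,dx_\alpha\le\frac1{|Q|}\int_Q\int_Q\delta(x_\alpha,x'_\alpha)\,dx_\alpha\,dx'_\alpha .$$
The sum over $Q$ of the right-hand sides tends to $0$ as $i\to\infty$. This follows from the continuity of translations in $L^1$, applied to $\theta$ and to each $f(\cdot\,;\xi_l)$. Choose a periodic mixture $\chi_Q$ with mean value $\theta(x_Q)$ such that $f_Q:=(W_{\chi_Q})_\Hom$ satisfies ${\rm d}(f_Q,f(x_Q;\cdot))\le1/i$. Then
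$$\sigma_i:=|\omega\setminus\omega_i|+\sum_Q\int_Q\big(|\theta-\theta(x_Q)|+{\rm d}(f(x_\alpha;\cdot),f_Q)\big)dx_\alpha\longrightarrow0 .$$

Define $\chi_{k,i}(x):=\chi_Q(x_\alpha/h_k,x_3)$ on each $Q\times I$, and fill the rest of $\omega\times I$ with the first phase. Let $r_k:=\sqrt{h_k}$, and write $\Delta_{k,i}$ for the quantity \eqref{window} associated with $(W_{\chi_{k,i}},h_k)$ and $f$.

Fix $i$, $j$ and $l$. By \eqref{scaling} and Lemma \ref{per}, $M_{W_{\chi_{k,i}},h_k}(\xi_l;Q')\to f_Q(\xi_l)$ as $k\to\infty$, uniformly over the cubes $Q'\in\mathcal D(2^{-j}r_k)$ contained in $Q$. The remaining cubes of that grid in $\omega$ have total measure at most $|\omega\setminus\omega_i|+o(1)$. Hence
$$\limsup_{k\to\infty}\Delta_{k,i}(j,\xi_l)\le C_l\,\sigma_i,$$
where $C_l$ does not depend on $i$ or $j$. Also, $\int_I\chi_{k,i}\,dx_3$ converges weakly$^*$, as $k\to\infty$, to a function within $C\sigma_i$ of $\theta$ in $L^1$.

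The weak$^*$ topology is metrizable on bounded sets, and there are countably many pairs $(j,l)$. So we can choose $i(k)\to\infty$ so slowly that $\chi_k:=\chi_{k,i(k)}$ satisfies both \eqref{window} and $\int_I\chi_k\,dx_3\overset{*}{\rightharpoonup}\theta$. Proposition \ref{crit} gives (i).

All the operations above can be performed within the class of mixtures independent of $x_3$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{design}]
The values $E_h(\chi)$ are uniformly bounded, by $(H_2)$. Choose $h_k\to0$ along which the infima tend to their lower limit, and choose mixtures $\chi_k$ that are optimal up to $1/k$. Along a subsequence, (i) holds for some pair $(\theta,f)$, which then satisfies (ii). By Theorem \ref{known}(b), $E_{h_k}(\chi_k)\to E(f)$. So the lower limit equals the value of $\Phi$ at an admissible pair. Conversely, every admissible pair is attained along every sequence $h_k\to0$. So the upper limit does not exceed the value of $\Phi$ at any admissible pair.
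\end{proof}

\section{Proof of Theorem \ref{scale}}

\noindent The example uses the fact that a strip carries nonconstant periodic holomorphic functions that are bounded, whereas the plane does not. For $a=a_1+ia_2\in\Cb$ let
$$S(a):=\begin{pmatrix}a_1&0&-a_2\\a_2&0&a_1\\0&0&0\end{pmatrix}.$$
If $\gamma$ is a holomorphic function of $y_1+iy_3$, then $v=({\rm Re}\,\gamma,{\rm Im}\,\gamma,0)$ satisfies $Dv=S(\gamma')$. For $j=1,2,3$ put
$$\Sigma_j:=\big\{e^{2\pi i(s+it)}:\ \tfrac{j-1}3\le s\le\tfrac j3,\ 0\le t\le1\big\}.$$
These three annular sectors have no common point. Let $\xi^*\in\Rb^{3\times2}$ have the entry $\xi^*_{32}=1$ and all other entries zero. With $e_1,e_2,e_3$ the canonical basis of $\Rb^3$, set
$$K_j^0:=S(\Sigma_j),\qquad K_j^*:=\{(\xi^*|e_l):\ l\ne j\},\qquad W^{(j)}:=\dist^2(\,\cdot\,,K_j^0\cup K_j^*).$$
These phases satisfy $(H_2)$ with $p=2$ and a suitable $\beta$. Let $\chi^*$ select phase $j$ where $y_1\in[\frac{j-1}3,\frac j3)+\Zb$, and put $f^*:=(W_{\chi^*})_\Hom$. For a given mixture, $j(x)$ denotes the phase present at $x$.

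We first observe that each of the loads $0$ and $\xi^*$ selects one family of wells. Let $\xi\in\{0,\xi^*\}$, let $\varphi$ be admissible in \eqref{cell}, and let $Z:=D_h(\xi x_\alpha+\varphi)$. Denote by $E$ the mean of $W_\chi(x;Z)$ over $Q\times I$. Then
\begin{equation}\label{select}
\frac1{|Q|}\int_{Q\times I}\dist^2(Z,K_{j(x)})\,dx\le C(E+\sqrt E),
\end{equation}
where $K_j:=K_j^0$ if $\xi=0$, and $K_j:=K_j^*$ if $\xi=\xi^*$. Indeed, let $\Pi(x)$ be a measurable choice of nearest point to $Z(x)$ in $K^0_{j(x)}\cup K^*_{j(x)}$. The entry $\Pi_{32}$ is $0$ on the first family and $1$ on the second. Its mean is within $\sqrt E$ of the mean of $Z_{32}$, which is $\xi_{32}$. So $\Pi$ lies in the wrong family on a fraction at most $\sqrt E$ of the volume. Since the wells are bounded, \eqref{select} follows.

Theorem \ref{scale} is a consequence of the next two lemmas.

\begin{lemma}
$f^*(0)=0$ and $f^*(\xi^*)>0$.
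\end{lemma}

\begin{proof}
The map $v$ associated with $\gamma(z)=e^{2\pi iz}/(2\pi i)$ is bounded and Lipschitz on $\Rb^2\times I$, and $Dv(y)\in K^0_{j(y)}$. Cutting it off in a layer of unit width gives $M_{W_{\chi^*},1}(0;LY)\le C/L$. Hence $f^*(0)=0$.

Suppose that $f^*(\xi^*)=0$. Apply \eqref{select} to a minimizing sequence in \eqref{whom}, and keep the unit cell on which the integral is smallest. After a translation we obtain maps $v_k$ on $Y\times I$, with zero mean, such that $\dist(Dv_k,K^*_{j(y)})\to0$ in $L^2$. A subsequence converges weakly in $W^{1,2}$ to some $v$, and $Dv(y)$ lies a.e.\ in the convex hull of $K^*_{j(y)}$. In particular $D_\alpha v=\xi^*$, so $D_3v$ is a function $c(y_3)$ of $y_3$ alone. The components of $c$ add up to $1$, and the $j$-th component vanishes wherever phase $j$ is present. All three phases are present at every height, which is a contradiction.
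\end{proof}

\begin{lemma}
Let the mixtures $\chi_k$ satisfy \eqref{avoid}, and let $(W_{\chi_k},h_k)\to f$ on $\omega$ with $f\in\mathcal Q$. If $f(0)=0$, then $f(\xi^*)=0$.
\end{lemma}

\begin{proof}
Write $M_k:=M_{W_{\chi_k},h_k}$, and let $j_k(x)$ be the phase of $\chi_k$ at $x$. Fix cubes $A'\Subset A\subset\omega$ and an integer $L\ge3$. Since $M_k(0;A)\to0$, estimate \eqref{select} provides functions $\varphi_k$ with $\dist(D_{h_k}\varphi_k,K^0_{j_k})\to0$ in $L^2(A\times I)$. For $a\in A'$ and $y\in U:=LY\times I$ set
$$v_k^a(y):=h_k^{-1}\varphi_k(a+h_ky_\alpha,y_3),\qquad\chi_k^a(y):=\chi_k(a+h_ky_\alpha,y_3).$$
By Fubini's theorem and \eqref{avoid}, along a subsequence the following hold for a.e.\ $a\in A'$:
\begin{equation}\label{good}
\sum_j\int_U(\chi_k^a)^{(j)}\dist^2(Dv_k^a,K_j^0)\,dy\to0,\qquad\int_U\chi_k^a\otimes D_\alpha\psi\,dy\to0 .
\end{equation}
The second limit holds for a countable dense family of $\psi\in C_c^\infty(U)$, hence for all of them. We claim that for each such $a$,
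\begin{equation}\label{claim}
\limsup_{k\to\infty}M_k(\xi^*;a+Lh_kY)\le C/L,
\end{equation}
where $C$ depends only on the phases.

Take a subsequence realizing this upper limit. After subtracting constants and extracting again, $v_k^a\rightharpoonup v$ in $W^{1,2}(U;\Rb^3)$ and $\chi_k^a\overset{*}{\rightharpoonup}\vartheta$. By \eqref{good}, $\vartheta$ depends only on $y_3$, and $Dv$ lies a.e.\ in the linear space $S(\Cb)$. This space contains no matrix of rank one. So Plancherel's theorem gives
$$\int|D\phi|^2\,dy\le C\int\dist^2(D\phi,S(\Cb))\,dy\qquad\text{for all }\phi\in W_0^{1,2}(U;\Rb^3).$$
Applying this to $\phi=\zeta(v_k^a-v)$ with $\zeta\in C_c^\infty(U)$, we find that $Dv_k^a\to Dv$ strongly in $L^2_{\rm loc}(U)$. The first limit in \eqref{good} now yields
$$\vartheta^{(j)}(y_3)\dist(Dv(y),K_j^0)=0\quad\text{a.e.\ in }U,\qquad j=1,2,3.$$
The three sets $K_j^0$ have no common point. Hence for a.e.\ $y_3$ there is an index $l(y_3)$, which we choose measurably, with $\vartheta^{(l(y_3))}(y_3)=0$.

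Consider the test function
$$\varphi(y):=\min\{1,\dist(y_\alpha,\partial(LY))\}\int_0^{y_3}e_{l(t)}\,dt .$$
Its gradient is bounded independently of $L$. Outside a lateral layer of unit width, $D(\xi^*y_\alpha+\varphi)=(\xi^*|e_{l(y_3)})$. This matrix has zero energy unless the phase present is $l(y_3)$. The set where that happens has measure tending to $\int_U\vartheta^{(l(y_3))}(y_3)\,dy=0$. In view of \eqref{scaling}, this proves \eqref{claim}.

The function $a\mapsto M_k(\xi^*;a+Lh_kY)$ is bounded, and it is measurable because it is an infimum of continuous functions. Apply \eqref{subadd} to the cubes of a translated grid of side $Lh_k$ that lie in $A'$, and average over the translations. This gives
$$|A'|M_k(\xi^*;A')\le\int_{A'}M_k(\xi^*;a+Lh_kY)\,da+o(1).$$
By Theorem \ref{known}(b), Fatou's lemma and \eqref{claim}, we obtain $f(\xi^*)\le C/L$. Since $L$ is arbitrary, $f(\xi^*)=0$.
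\end{proof}

\section{Appendix}

\noindent Here we prove the approximation result used in Lemma \ref{lower}. It is essential that the number of scales to be inspected does not depend on $k$.

\begin{lemma}\label{flat}
Let $A\subset\Rb^n$ be a cube, and let $v_k\in W^{1,p}(A;\Rb^m)$ be such that $\{|Dv_k|^p\}$ is equi-integrable. Let $r_k>0$, and let $A_k$ be the union of the cubes of $\mathcal D(r_k)$ contained in $A$. For every $\eta\in(0,1)$ there are $J\in\Nb$ and a finite set $\Xi\subset\Qb^{m\times n}$ with the following property.

For each $k$ there are a scale $\rho_k=2^{-j_k}r_k$, with $0\le j_k\le J$, and a function $\ell_k$ on $A_k$, which is affine with gradient $\xi_Q\in\Xi$ on each cube $Q\in\mathcal D(\rho_k)$ subdividing $A_k$, such that
\begin{equation}\label{flat1}
\|v_k-\ell_k\|_{L^p(A_k)}\le C\eta\rho_k
\end{equation}
and, for every measurable $B\subset A_k$ and every $\lambda>0$,
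\begin{equation}\label{flat2}
\sum_Q|B\cap Q|\,|\xi_Q|^p\le2^p\Big(\lambda^p|B|+\int_{\{|Dv_k|>\lambda\}}|Dv_k|^p\,dx\Big).
\end{equation}
The constant $C$ does not depend on $k$ or $\eta$.
\end{lemma}

\begin{proof}
{\it Step 1: a Poincar\'e inequality.} Let $\mathsf A_L$ denote averaging over the dyadic subcubes of $Y$ of side $2^{-L}$. We claim that there is $L=L(\eta)\in\Nb$ such that
\begin{equation}\label{poinc}
\|v\|_{L^p(Y)}\le\eta\|Dv\|_{L^p(Y)}+L\|\mathsf A_LDv\|_{L^p(Y)}
\end{equation}
for every $v\in W^{1,p}(Y;\Rb^m)$ with zero mean. Otherwise there are functions $w_L$ with zero mean, $\|w_L\|_{L^p}=1$, $\|Dw_L\|_{L^p}\le1/\eta$ and $\|\mathsf A_LDw_L\|_{L^p}\le1/L$. A subsequence converges weakly in $W^{1,p}$ and strongly in $L^p$ to some $w$ with zero mean and norm $1$. The average of $Dw$ over every dyadic cube vanishes. So $w=0$, a contradiction.

\smallskip
\noindent{\it Step 2: choice of the scale.} Fix $k$, put $g:=Dv_k$, and let $\mathsf E_j$ denote averaging over the cubes of $\mathcal D(2^{-j}r_k)$ subdividing $A_k$. These operators are contractions in every $L^q(A_k)$, and they are nested orthogonal projections in $L^2(A_k)$.

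By equi-integrability there is $R$, independent of $k$, such that $g=g'+g''$ with $|g'|\le R$ and $\|g''\|_{L^p}\le\eta/L$. For $\nu\in\Nb$, the functions
$$(\mathsf E_{(i+1)L}-\mathsf E_{iL})g',\qquad 0\le i<\nu,$$
are mutually orthogonal. So one of them has squared $L^2$ norm at most $R^2|A|/\nu$. It is also bounded by $2R$. Its $L^p$ norm is therefore at most $\eta/L$ if $\nu$ is large enough, depending only on $R$, $\eta$, $L$, $p$ and $|A|$. With $J:=\nu L$, we have found $j=j_k\le J$ such that
\begin{equation}\label{gap}
\|\mathsf E_{j+L}g-\mathsf E_jg\|_{L^p(A_k)}\le3\eta/L .
\end{equation}

On each cube $Q$ of side $\rho_k=2^{-j}r_k$, let $\tilde\ell_k$ be the affine function with the same mean as $v_k$ and with gradient $\mathsf E_jg$. Apply the rescaled form of \eqref{poinc} to $v_k-\tilde\ell_k$ on each $Q$, and sum the $p$-th powers. By \eqref{gap},
\begin{equation}\label{tilde}
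\|v_k-\tilde\ell_k\|_{L^p(A_k)}\le\rho_k\big(2\eta\|g\|_{L^p(A)}+3\eta\big)\le C\eta\rho_k .
\end{equation}

\smallskip
\noindent{\it Step 3: finitely many gradients.} By Jensen's inequality, for every $B\subset A_k$ and $\lambda>0$,
\begin{equation}\label{jensen}
\int_B|\mathsf E_jg|^p\,dx\le\int_B\mathsf E_j(|g|^p)\,dx\le\lambda^p|B|+\int_{\{|g|>\lambda\}}|g|^p\,dx .
\end{equation}
Thus the functions $|\mathsf E_jg|^p$ are equi-integrable, uniformly in $j$ and $k$. Choose $R'$, independent of $k$, such that their integrals over $\{|\mathsf E_jg|>R'\}$ are at most $\eta^p$.

Let $\Xi$ be a finite set of rational matrices that contains $0$ and is $\eta$-dense in the ball of radius $R'$. Let $\xi_Q$ be a point of $\Xi$ nearest to the value of $\mathsf E_jg$ on $Q$. Since $0\in\Xi$, we have $|\xi_Q-\mathsf E_jg|\le|\mathsf E_jg|$ on $Q$. Together with \eqref{jensen}, this gives \eqref{flat2}. It also gives
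$$\sum_Q\int_Q|\xi_Q-\mathsf E_jg|^p\,dx\le(|A|+1)\eta^p .$$
Finally, on $Q$ let $\ell_k$ be the affine function with gradient $\xi_Q$ and the same mean as $v_k$. Then $\|\ell_k-\tilde\ell_k\|_{L^p(A_k)}\le C\eta\rho_k$, and \eqref{flat1} follows from \eqref{tilde}.
\end{proof}

\end{document}
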